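\documentclass{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The $L^1$ discrepancy of a needle on a checkerboard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, however the unit squares of the plane are coloured black and white, a randomly placed needle of length $L$ has expected discrepancy at least a constant multiple of $\log L$. This is sharp, and is the endpoint of a sharp $L^p$ estimate that is uniform in $1\leq p\leq 2$, addressing a problem of Iosevich and Kolountzakis. The proof continues the X-ray transform to complex directions, where its $L^1$ norm controls an $L^2$ energy. We obtain the same sharp bound for the chords of a square, on average over the position of the square. For a square in a prescribed position we show that this bound fails for circle-valued colourings; for two colours we prove it only under an additional hypothesis.
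\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Discrepancy on checkerboards}
A recurring theme in discrepancy theory is that a discrete pattern cannot look balanced from every direction. A simple instance was isolated by Kolountzakis \cite{K}: colour each unit square of the plane black or white, lay a needle on the result, and compare the lengths of its black and white parts. It will be convenient to allow more colours, and so by a \textit{colouring} we mean a function
$$
f=\sum_{k\in\Z^2}c_k\one_{k+[0,1)^2},\qquad |c_k|=1,
$$
reserving the term \textit{two-colouring} for the case $c_k=\pm1$. An \textit{$N$-board} is a square $k+[0,N)^2$ with $k\in\Z^2$ and $N\in\mathbb{N}$. Writing $e_\theta=(\cos\theta,\sin\theta)$, the discrepancy of the needle of length $L$ that leaves $x$ in the direction $e_\theta$ is the modulus of
$$
D_Lf(x,\theta):=\int_0^Lf(x+te_\theta)\,\dd t.
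$$
Closely related is the X-ray transform $XF(\ell):=\int_\ell F$ of a compactly supported function $F$, such as the restriction of $f$ to a board. We equip the lines $\ell=se_\theta^\perp+\R e_\theta$ with the measure $\dd s\,\dd\theta$, where $e_\theta^\perp=(-\sin\theta,\cos\theta)$, $s\in\R$ and $0\leq\theta<\pi$.

It is shown in \cite{K} that every two-colouring of an $N$-board admits a segment with discrepancy $\gtrsim N^{1/2}$; see \cite{IK,KP,K2} for circles, other lattices and nearly matching upper bounds. The argument belongs to $L^2$, and rests on the identity
\begin{equation}\label{slice}
\|XF\|_2^2=\int_{\R^2}\frac{|\widehat F(\xi)|^2}{|\xi|}\,\dd\xi,
\end{equation}
along with the observation that if $f$ is a colouring and $B$ is an $N$-board then
\begin{equation}\label{energy}
\int_{[-\frac12,\frac12]^2}|\widehat{f\one_B}(\xi)|^2\,\dd\xi\geq\Bigl(\frac2\pi\Bigr)^4N^2.
\end{equation}
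The latter follows from Parseval's identity, since the Fourier transform of a unit cell has modulus at least $(2/\pi)^2$ on the domain of integration.

\subsection{Estimates below $L^2$}
A large mean square need not say much about a typical needle. For the \textit{striped} colouring $f(x)=(-1)^{\lfloor x_2\rfloor}$ we have
\begin{equation}\label{stripes}
|D_Lf(x,\theta)|\leq\min\bigl(L,|\sin\theta|^{-1}\bigr),
\end{equation}
so that the mean square is of order at most $L$, while the mean is only $O(\log L)$. Iosevich and Kolountzakis \cite{IK} raised the problem of estimating $L^p$ discrepancies of segments for $p<2$, where the $L^2$ method loses its force. Combining an $L^2$ lower bound with the trivial bound $|D_Lf|\leq L$ shows that the $p$th moment is $\gtrsim L^{p-1}$, which at $p=1$ is just a constant. As far as we are aware, no lower bound tending to infinity was known at that endpoint.

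There are two natural ways of choosing a segment at random. One may drop a needle, in the manner of Buffon, or one may take a whole chord of a board, as in \cite{IK}. We settle the problem for needles completely. For chords we settle it on average over the position of the board, but we do not settle it for two-colourings of a single prescribed board.
\vspace{2mm}

\noindent\textbf{Needles.} Our main theorem states that, up to a constant factor, nothing does better than stripes.

\begin{theorem}\label{main}
There are absolute constants $c,L_0>0$ such that if $1\leq p\leq2$, $L\geq L_0$ and $N\geq L^3$, then
\begin{equation}\label{maineq}
\frac1{N^2}\int_B\int_0^{2\pi}|D_Lf(x,\theta)|^p\,\dd\theta\,\dd x\geq c\int_1^Lr^{p-2}\,\dd r
\end{equation}
for every colouring $f$ and every $N$-board $B$. For the striped colouring the reverse inequality holds with another absolute constant. In particular, the least possible mean discrepancy of a needle of length $L$ has order $\log L$.
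\end{theorem}

The length of the needle is fixed here, and is not averaged. The condition $N\geq L^3$ serves only to make the needles that cross $\partial B$ negligible, and we have not tried to optimise it. For needles on the scale of the board we have the following, which is again sharp by \eqref{stripes}.

\begin{corollary}\label{endpoints}
If $N$ is sufficiently large, then for every colouring $f$ of an $N$-board $B$,
$$
\frac1{N^4}\int_B\int_B\Bigl|\int_{[x,x']}f\,\Bigr|\,\dd x\,\dd x'\gtrsim\log N.
$$
\end{corollary}

\noindent\textbf{Chords.} The mean discrepancy of the chords of an $N$-board $B$ is measured by
$$
\mathcal{C}(f,B):=\frac1N\|X(f\one_B)\|_1.
$$
This is $\gtrsim1$ for every colouring by \eqref{slice} and \eqref{energy}, and is $O(\log N)$ for stripes. Our second theorem shows that no colouring of the plane improves on stripes for all boards of a given size.

\begin{theorem}\label{windows}
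Let $N$ be sufficiently large, let $n=\lfloor N/2\rfloor$, and consider the $N$-boards
$$
B_{1,a}=[a,a+N)\times[0,N),\qquad B_{2,a}=[0,N)\times[a,a+N).
$$
Then for every colouring $f$,
$$
\frac1{4n}\sum_{i=1}^2\sum_{a=-n}^{n-1}\mathcal{C}(f,B_{i,a})\gtrsim\log N.
$$
\end{theorem}

Perhaps surprisingly, the average over positions cannot be removed.

\begin{theorem}\label{exception}
For every $N$-board $B$ there is a circle-valued colouring $f$ with $\mathcal{C}(f,B)\lesssim1$.
\end{theorem}

What survives on a prescribed board is an inequality of Hardy type, in which each change of colour is weighted by the reciprocal of its distance from a side.

\begin{theorem}\label{harmonic}
Suppose $F=\sum_kc_k\one_{k+[0,1)^2}$, where $(c_k)$ is a finitely supported complex sequence that vanishes for $k_1<0$. Then
\begin{equation}\label{harmoniceq}
\sum_{k_1\geq0}\sum_{k_2\in\Z}\frac{|c_{k+(0,1)}-c_k|^2}{1+k_1}\lesssim\|F\|_\infty\|XF\|_1.
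\end{equation}
In particular, if a two-colouring $f$ of an $N$-board $B$ has no more than $m$ consecutive cells of the same colour in any column, then $\mathcal{C}(f,B)\gtrsim m^{-1}\log N$.
\end{theorem}

Whether $\mathcal{C}(f,B)\gtrsim\log N$ for \textit{every} two-colouring of a prescribed board remains open. Theorem \ref{exception} shows that a proof would have to use more than the identity $|f|=1$; see Remark \ref{open}.

\subsection{Contextual remarks}
The model for our results is Littlewood's problem on the $L^1$ norm of an exponential sum, solved by Konyagin \cite{Kon} and by McGehee, Pigno and Smith \cite{MPS}. The logarithm there, as in Hardy's inequality for $H^1$, comes from the spectrum having a first element. In our setting it comes from the needle having a first point. If a needle is rotated about that point then, once $f$ has been localised in frequency, its discrepancy extends holomorphically to one side of the real angles. The classical Hardy--Stein identity \cite{Stein} converts the $L^1$ norm on the real axis into a weighted $L^2$ norm over complex angles, and Plancherel's theorem applies once more. For chords the relevant form of Plancherel's theorem is the $L^2$ identity for the X-ray transform parametrised by slopes, which we use as recorded by Bennett, Bez, Guti\'errez, Nakamura and Oliveira \cite[Section 1.3]{BBGNO}.

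The gap between $L^1$ and $L^2$ is familiar from the theory of point distributions. For half-planes, Beck and Chen \cite{BC} found sets of $N$ points with $L^1$ discrepancy $O((\log N)^2)$, although the $L^2$ discrepancy must grow like a power of $N$; see Chen and Travaglini \cite{CT} for higher dimensions. For axis-parallel rectangles the sharp $L^1$ lower bound is due to Hal\'asz \cite{Hal}, whose argument uses Riesz products in place of analyticity.
\vspace{2mm}

\noindent\textbf{The structure of the paper.} Section \ref{Sect:HS} contains the complex-analytic inequality on which all of our lower bounds rest. We treat needles in Section \ref{Sect:needles} and chords in Section \ref{Sect:chords}, and construct the colouring of Theorem \ref{exception} in Section \ref{Sect:obs}. Throughout, $\widehat F(\xi)=\int F(x)e^{-2\pi ix\cdot\xi}\dd x$, and $\Psi_M:=M^{-2}\Psi(\cdot/M)$ for a function $\Psi$ on $\R^2$. Implicit constants are absolute once the auxiliary cutoff functions have been fixed; in particular they do not depend on $p$.

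\section{A Hardy--Stein inequality}\label{Sect:HS}

The following is a localised form of the Hardy--Stein identity, combined with a growth bound. We write $z=v+i\eps$.

\begin{lemma}\label{HS}
Let $1\leq p\leq2$ and let $\varphi\in C_c^\infty(\mathbb{C})$ be nonnegative. Suppose $G$ is entire, and that $|G(z)|\leq A/\eps$ for all $z$ in the support of $\varphi$ with $\eps>0$. Then
$$
A^{p-2}\iint_{\eps>0}\eps^{3-p}\varphi\,|G'|^2\,\dd v\,\dd\eps\leq\int_\R\varphi(v)|G(v)|^p\,\dd v+\iint_{\eps>0}|G|^p\,|\Delta(\eps\varphi)|\,\dd v\,\dd\eps.
$$
\end{lemma}

\begin{proof}
For $\delta>0$ the function $U=(|G|^2+\delta)^{p/2}$ is smooth, and
$$
\Delta U=p|G'|^2(|G|^2+\delta)^{\frac p2-2}(p|G|^2+2\delta)\geq|G'|^2(|G|^2+\delta)^{\frac p2-1}.
$$
On the real axis $\eps\varphi$ vanishes and has outward normal derivative $-\varphi$, so Green's formula gives
$$
\iint_{\eps>0}\eps\varphi\,\Delta U=\int_\R\varphi\,U+\iint_{\eps>0}U\,\Delta(\eps\varphi).
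$$
Since $p\leq2$, we have $(|G|^2+\delta)^{p/2-1}\geq(A^2\eps^{-2}+\delta)^{p/2-1}$ on the support of $\varphi$. The lemma follows on letting $\delta\to0$.
\end{proof}

\section{Needles}\label{Sect:needles}

\subsection{A single frequency band}
Fix a Schwartz function $\Psi$ on $\R^2$ whose Fourier transform is supported in
$$
\Gamma:=\{se_\alpha^\perp:\tfrac12\leq s\leq4,\ |\alpha|\leq\tfrac15\}
$$
and equals $1$ when $1\leq s\leq2$ and $|\alpha|\leq\frac1{10}$. Norms of $D_LF$ are taken over $\R^2\times[0,2\pi)$.

\begin{proposition}\label{band}
There is an absolute constant $C_1\geq1$ such that if $1\leq p\leq\frac32$ and $L\geq5C_1$, then
\begin{equation}\label{bandeq}
\|F*\Psi\|_2^2\int_5^{L/C_1}r^{p-2}\,\dd r\lesssim\|D_LF\|_p^p+\|F\|_1
\end{equation}
for all compactly supported $F$ with $\|F\|_\infty\leq1$.
\end{proposition}

\begin{proof}
For $z=\theta+i\eps$ let
$$
e_z=(\cos z,\sin z)=\cosh\eps\;e_\theta+i\sinh\eps\;e_\theta^\perp.
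$$
As $\widehat\Psi$ is compactly supported, $\Psi$ is entire, and we may define
$$
K_z:=\int_0^L\Psi(\cdot+te_z)\,\dd t,\qquad G(x,z):=F*K_z(x).
$$
The function $G$ is entire in $z$, and $G(\cdot,\theta)=D_LF(\cdot,\theta)*\Psi$ for real $\theta$.

We begin with the growth bound. Suppose $|\theta|\leq1$ and $0<\eps\leq1$. Up to a real translation, $\Psi(\cdot+te_z)$ is the function with Fourier transform
$$
\widehat\Psi(\xi)e^{-2\pi u\,\xi\cdot e_\theta^\perp},\qquad u=t\sinh\eps.
$$
For $\xi=se_\alpha^\perp\in\Gamma$ we have $\xi\cdot e_\theta^\perp=s\cos(\theta-\alpha)\geq\frac16$. This Fourier transform and its derivatives up to order three are therefore $O(e^{-u})$, and hence $\|\Psi(\cdot+te_z)\|_1\lesssim e^{-t\eps}$. It follows that $\|K_z\|_1\lesssim1/\eps$, and so
\begin{equation}\label{growth}
\|G(\cdot,z)\|_\infty\lesssim\eps^{-1},\qquad\|G(\cdot,z)\|_p^p\lesssim\eps^{-p}\|F\|_1.
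\end{equation}

Now let $\varphi(z)=\chi(\theta)\chi(\eps)$, where $\chi\geq0$ is smooth, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Since $\partial_\eps\varphi$ vanishes near the real axis, $|\Delta(\eps\varphi)|\lesssim\eps$ for $\eps>0$. We apply Lemma \ref{HS} to $G(x,\cdot)$ and integrate in $x$. By \eqref{growth}, Young's inequality and the bound $\int_0^1\eps^{1-p}\dd\eps\leq2$, we obtain
\begin{equation}\label{afterHS}
\int_0^{1/2}\int_{-1/2}^{1/2}\eps^{3-p}\,\|\partial_zG(\cdot,z)\|_2^2\,\dd\theta\,\dd\eps\lesssim\|D_LF\|_p^p+\|F\|_1.
\end{equation}

It remains to estimate the left-hand side from below. For $\xi=se_\alpha^\perp$ we have $\xi\cdot e_z=s\sin(z-\alpha)$, so by Plancherel's theorem
$$
\|\partial_zG(\cdot,z)\|_2^2=\int_\Gamma|\widehat F(\xi)\widehat\Psi(\xi)|^2|\mu(\xi,z)|^2\,\dd\xi,
$$
where, with $b=2\pi is\sin(z-\alpha)$,
$$
\mu(\xi,z)=\partial_z\int_0^Le^{bt}\,\dd t=2\pi is\cos(z-\alpha)\,\frac{1-(1-bL)e^{bL}}{b^2}.
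$$
Fix $\xi\in\Gamma$ and consider those $z$ for which $|\theta-\alpha|\leq\eps\leq\frac15$, all of which lie in the domain of integration in \eqref{afterHS}. For such $z$ we have
$$
|b|\sim\eps,\qquad-\operatorname{Re}b\sim\eps,\qquad|\cos(z-\alpha)|\sim1.
$$
If moreover $\eps\geq C_1/L$ with $C_1$ large enough, then $|(1-bL)e^{bL}|\leq\frac12$, and so $|\mu(\xi,z)|\gtrsim\eps^{-2}$. Consequently
$$
\int_0^{1/2}\int_{-1/2}^{1/2}\eps^{3-p}|\mu(\xi,z)|^2\,\dd\theta\,\dd\eps\gtrsim\int_{C_1/L}^{1/5}\eps^{-p}\,\dd\eps=\int_5^{L/C_1}r^{p-2}\,\dd r
$$
uniformly in $\xi\in\Gamma$, and \eqref{bandeq} follows from \eqref{afterHS}.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
Write
$$
F=f\one_B,\qquad J=\|D_LF\|_p^p,\qquad\Lambda=\int_1^Lr^{p-2}\,\dd r,
$$
and note that $\log L\leq\Lambda\leq L^{p-1}\log L$. We first show that
\begin{equation}\label{goal}
J\gtrsim\Lambda N^2.
\end{equation}

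Low frequencies are handled by the $L^2$ method. The operator $D_L(\cdot)(\cdot,\theta)$ has Fourier multiplier $\int_0^Le^{2\pi it\xi\cdot e_\theta}\dd t$, whose modulus is at least $2L/\pi$ when $|\xi\cdot e_\theta|\leq1/(2L)$. If $1\leq M\leq L$ and $|\xi|\leq1/M$, this happens on a set of angles of measure $\gtrsim M/L$. Since $|D_LF|\leq L$,
\begin{equation}\label{low}
J\geq L^{p-2}\|D_LF\|_2^2\gtrsim L^{p-1}M\int_{|\xi|\leq1/M}|\widehat F|^2.
\end{equation}
If $p\geq\frac32$ then $\Lambda\leq2L^{p-1}$, and \eqref{goal} follows from \eqref{energy} and \eqref{low} with $M=1$.

Suppose then that $p\leq\frac32$, and let $M_0$ be a power of two with $\log L\leq M_0<2\log L$. For $M=1,2,4,\dots,M_0$ we apply Proposition \ref{band} to the function $F(M\cdot)$ and the length $L/M$. After rescaling this gives
$$
\|F*\Psi_M\|_2^2\int_5^{L/(C_1M)}r^{p-2}\,\dd r\lesssim M^{-p}J+N^2.
$$
If $L_0$ is large enough then $5C_1M\leq L^{1/2}$. As $r^{p-1}$ is nondecreasing, the interval $[L^{1/2},L]$ accounts for at least half of $\Lambda=\int_1^Lr^{p-1}\,\dd r/r$, and so
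$$
\int_5^{L/(C_1M)}r^{p-2}\,\dd r=(C_1M)^{1-p}\int_{5C_1M}^Lr^{p-2}\,\dd r\gtrsim M^{1-p}\Lambda.
$$
Hence
$$
\Lambda\|F*\Psi_M\|_2^2\lesssim M^{-1}J+M^{1/2}N^2.
$$
By rotation invariance the same holds for every rotation of $\Psi$. Boundedly many rotations of the set on which $\widehat\Psi=1$ cover the annulus $1\leq|\xi|\leq2$. Summing over these and over $M$, and using \eqref{low} with $M=M_0$ for the remaining frequencies, we arrive at
$$
\Lambda\int_{|\xi|\leq2}|\widehat F|^2\lesssim J+(\log L)^{1/2}N^2.
$$
The left-hand side is $\gtrsim\Lambda N^2$ by \eqref{energy}. Since $\Lambda\geq\log L$, the last term may be absorbed when $L_0$ is large, proving \eqref{goal}.

Finally, if $x$ has distance more than $L$ from $\partial B$, then $D_LF(x,\theta)=\one_B(x)D_Lf(x,\theta)$. The other points $x$ contribute $O(NL^{1+p})=O(N^2)$ to $J$, and so \eqref{maineq} follows from \eqref{goal} after increasing $L_0$ once more. For the striped colouring, \eqref{stripes} bounds the left-hand side of \eqref{maineq} by $O(L^{p-1}+\Lambda)=O(\Lambda)$. \qed

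\subsection{The proof of Corollary \ref{endpoints}}
We may suppose that $B=[0,N)^2$. Let $n=\lfloor N/3\rfloor$, $U=[n,2n)^2$ and $L=n^{1/3}$. If $x\in U$ and $N/8\leq r\leq N/4$, then the segment from $x$ to $x+re_\theta$ lies in $B$, and
$$
|D_Lf(x,\theta)|\leq|D_rf(x,\theta)|+|D_{r-L}f(x+Le_\theta,\theta)|.
$$
We integrate in $x$, $\theta$ and $r$. By Theorem \ref{main} the left-hand side contributes $\gtrsim N^3\log N$. Both needles on the right have length comparable to $N$, so by polar coordinates each contributes at most a constant multiple of
$$
\frac1N\int_B\int_B\Bigl|\int_{[x,x']}f\,\Bigr|\,\dd x\,\dd x'.\eqno\qed
$$

\section{Chords}\label{Sect:chords}

A chord is rotated about the point where it enters the board, and since this point lies on a straight side it is natural to use slopes in place of angles. Let
$$
\rho^*F(y,v):=\int_\R F(t,y+tv)\,\dd t.
$$
A change of variables shows that
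\begin{equation}\label{slopes}
\|XF\|_1=\int_\R\int_\R|\rho^*F(y,v)|\,\frac{\dd y\,\dd v}{1+v^2}.
\end{equation}

\subsection{A Hardy inequality for the X-ray transform}
Fix a nonnegative $\phi\in C_c^\infty((0,\frac18))$ with integral $1$, and a function $\psi$ on $\R$ for which $\widehat\psi\in C_c^\infty((\frac12,3))$ equals $1$ on $[1,2]$. In this section we take
$$
\Psi(x):=\phi(x_1)\psi(x_2),
$$
and observe that $|\widehat\Psi|\gtrsim1$ on $[-2,2]\times[1,2]$.

\begin{proposition}\label{cut}
If $F$ is bounded, compactly supported and vanishes for $x_1<0$, then for all $M>0$,
\begin{equation}\label{cuteq}
\int_{x_1>0}\frac{|F*\Psi_M(x)|^2}{x_1}\,\dd x\lesssim\frac1M\|F\|_\infty\|XF\|_1.
\end{equation}
\end{proposition}

\begin{proof}
By scaling and homogeneity we may take $M=1$ and $\|F\|_\infty=1$. The function $H=F*\Psi$ is entire in its second variable, and its first variable is confined to a compact subset of $[0,\infty)$. Thus
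$$
G(y,z):=\int_0^\infty H(t,y+tz)\,\dd t
$$
is entire in $z=v+i\eps$, and agrees with $\rho^*H$ when $\eps=0$. As $\widehat\psi$ is supported in $(\frac12,3)$, we have $\|\psi(\cdot+iu)\|_1\lesssim e^{-u}$ for $u\geq0$, and therefore $|G(y,z)|\lesssim1/\eps$ for $\eps>0$.

Let $\widetilde H(t,\xi)$ denote the Fourier transform of $H$ in its second variable. The Fourier transform of $G$ in $y$ is
\begin{equation}\label{Ghat}
\int_0^\infty\widetilde H(t,\xi)e^{2\pi i\xi tz}\,\dd t=\widehat\psi(\xi)\,\widehat\phi(-\xi z)\,\widehat F(-\xi z,\xi).
\end{equation}
Both $\phi$ and $F$ vanish for negative $t$. Hence, for $\xi\in[\frac12,3]$ and $\eps\geq0$, the factor $\widehat\phi(-\xi z)$ and its $\xi$-derivatives decay rapidly in $|z|$, while $\widehat F(-\xi z,\xi)$ and its $\xi$-derivatives grow at most polynomially. It follows that
\begin{equation}\label{decay}
\|G(\cdot,z)\|_1\leq C_F(1+|z|)^{-2}\qquad(\eps\geq0),
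\end{equation}
and in the same way $\|\rho^*\Psi(\cdot,v)\|_1\lesssim(1+v^2)^{-1}$. Since $\rho^*H(\cdot,v)=\rho^*F(\cdot,v)*\rho^*\Psi(\cdot,v)$, the identity \eqref{slopes} gives
$$
\|\rho^*H\|_{L^1(\R^2)}\lesssim\|XF\|_1.
$$

We now apply Lemma \ref{HS} to $G(y,\cdot)$ with $p=1$ and the cutoff $\varphi(z/V)$, where $0\leq\varphi\leq1$ is fixed and equals $1$ near the origin, and integrate in $y$. The function $\Delta(\eps\varphi(z/V))$ is $O(1/V)$ and is supported where $|z|\sim V$. By \eqref{decay} the last term in the lemma therefore tends to zero as $V\to\infty$, leaving
\begin{equation}\label{area}
\int_0^\infty\eps^2\,\|\partial_zG(\cdot,\cdot+i\eps)\|_{L^2(\R^2)}^2\,\dd\eps\lesssim\|XF\|_1.
\end{equation}

By \eqref{Ghat}, $\partial_zG(\cdot,\cdot+i\eps)=\rho^*W_\eps$, where $\widetilde W_\eps(t,\xi)=2\pi i\xi t\,e^{-2\pi\xi t\eps}\widetilde H(t,\xi)$. Plancherel's theorem in $y$ and then in $v$ gives the identity
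$$
\|\rho^*W\|_{L^2(\R^2)}^2=\iint\frac{|\widetilde W(t,\xi)|^2}{|\xi|}\,\dd t\,\dd\xi;
$$
compare \cite[Section 1.3]{BBGNO}. The left-hand side of \eqref{area} is thus equal to
$$
\iint4\pi^2\xi t^2|\widetilde H(t,\xi)|^2\Bigl(\int_0^\infty\eps^2e^{-4\pi\xi t\eps}\,\dd\eps\Bigr)\dd t\,\dd\xi=\frac1{8\pi}\iint\frac{|\widetilde H(t,\xi)|^2}{\xi^2\,t}\,\dd t\,\dd\xi.
$$
As $\xi\leq3$ on the support of $\widetilde H$, this controls the left-hand side of \eqref{cuteq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harmonic}]
If $j\geq0$ is an integer and $j+\frac18\leq t<j+1$, then $F*\Psi(t,\cdot)=F(j,\cdot)*\psi$. Writing $P_j(\xi)=\sum_lc_{(j,l)}e^{-2\pi il\xi}$, and noting that $[1,2]$ is a full period of $P_j$, we have
$$
\|F*\Psi(t,\cdot)\|_2^2\geq\int_1^2\frac{\sin^2\pi\xi}{\pi^2\xi^2}|P_j(\xi)|^2\,\dd\xi\geq\frac1{16\pi^2}\sum_l|c_{(j,l+1)}-c_{(j,l)}|^2.
$$
The inequality \eqref{harmoniceq} now follows from Proposition \ref{cut} with $M=1$. For the final assertion we take $B=[0,N)^2$ and $F=f\one_B$. Each column of $B$ contains at least $N/m$ maximal monochromatic runs, and the top of each run contributes a difference of modulus at least $1$.
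\end{proof}

\subsection{The proof of Theorem \ref{windows}}
Let
$$
F_{i,a}=f\one_{B_{i,a}},\qquad S=\sum_{i=1}^2\sum_{a=-n}^{n-1}\|XF_{i,a}\|_1,
$$
so that our task is to show that $S\gtrsim N^2\log N$. Let $U=[0,n)^2$ and $g=f\one_U$, and let $U'$ consist of the points of $U$ at distance more than $N^{1/2}$ from $\partial U$. Choose a power of two $M_0$ with $\log N\leq M_0<2\log N$.

We record two consequences of rapid decay, valid for any fixed Schwartz function $\Theta$ and all $1\leq M\leq M_0$. Firstly,
\begin{equation}\label{outside}
\int_{\R^2\setminus U'}|g*\Theta_M|^2\lesssim N^{3/2}.
\end{equation}
Secondly, if $x\in U'$ and $-n\leq a\leq x_1-N^{1/2}$, then $F_{1,a}=g$ on the ball of radius $N^{1/2}$ about $x$, and so
\begin{equation}\label{inside}
g*\Theta_M(x)=F_{1,a}*\Theta_M(x)+O(N^{-2}).
\end{equation}

For each $x\in U'$, the sum of $(x_1-a)^{-1}$ over the integers $a$ permitted in \eqref{inside} is comparable to $\log N$. We apply Proposition \ref{cut} to $F_{1,a}$, with the line $x_1=a$ in place of $x_1=0$, and sum in $a$. Using \eqref{outside} and \eqref{inside} we obtain
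\begin{equation}\label{bandchord}
\log N\,\|g*\Psi_M\|_2^2\lesssim M^{-1}S+N^{3/2}\log N.
\end{equation}
Conjugating $f$ gives the same bound with $\overline\Psi$ in place of $\Psi$, and using the boards $B_{2,a}$ allows us to exchange the two coordinates. At each point with $1\leq\max(|\xi_1|,|\xi_2|)\leq2$, one of the four resulting kernels has Fourier transform of modulus $\gtrsim1$.

For the low frequencies, fix $\Phi$ with $\widehat\Phi\in C_c^\infty(\R^2)$ equal to $1$ on $[-1,1]^2$. If $-n\leq a<0$ then \eqref{inside} holds throughout $U'$. By \eqref{slice} and the bound $\|XF_{1,a}\|_\infty\lesssim N$,
$$
\|g*\Phi_{M_0}\|_2^2\lesssim\|F_{1,a}*\Phi_{M_0}\|_2^2+N^{3/2}\lesssim\frac{\|XF_{1,a}\|_2^2}{M_0}+N^{3/2}\lesssim\frac{N\|XF_{1,a}\|_1}{M_0}+N^{3/2}.
$$
Averaging over these $a$ gives
$$
\log N\,\|g*\Phi_{M_0}\|_2^2\lesssim S+N^{3/2}\log N.
$$
Adding this to \eqref{bandchord} for the four kernels and for $M=1,2,4,\dots,M_0$, we find that
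$$
\log N\int_{[-2,2]^2}|\widehat g|^2\lesssim S+N^{3/2}(\log N)^2.
$$
The left-hand side is $\gtrsim N^2\log N$ by \eqref{energy}, which completes the proof. \qed

\section{Observations for a prescribed board}\label{Sect:obs}

\subsection{A colouring with bounded discrepancy}
By Theorem \ref{harmonic}, a colouring that improves on stripes must be nearly constant along each side of the board. This suggests using horizontal stripes near the top and bottom, and vertical stripes near the left and right. With complex values one may pass smoothly from one pattern to the other.

\begin{proof}[Proof of Theorem \ref{exception}]
We take $B=[0,N)^2$ and make repeated use of the trivial bound $\|XF\|_1\leq\pi\|F\|_1$. This shows that boundedly many rows and columns contribute $O(1)$ to $\mathcal{C}(f,B)$ however they are coloured, so we may suppose that $4$ divides $N$. Let
$$
h=\one_{[0,1)}-\one_{[1,3)}+\one_{[3,4)},
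$$
and let $\sigma$ be its $4$-periodic extension. Since $\int h(y)\dd y=\int yh(y)\dd y=0$, there are functions $h_1,h_2$ supported in $[0,4]$ with $h=h_1'=h_2''$. Set $d(t)=\max(0,\min(t,N-t))$, and write $t^*=4j+2$ for $t\in[4j,4j+4)$. On $B$ we define the colouring
$$
f(x)=\frac{d(x_1^*)\,\sigma(x_2)+i\,d(x_2^*)\,\sigma(x_1)}{\bigl(d(x_1^*)^2+d(x_2^*)^2\bigr)^{1/2}}.
$$
By symmetry it suffices to estimate the X-ray transform of
$$
\operatorname{Re}(f\one_B)(x)=\sum_{j=0}^{N/4-1}\alpha_j(x_1^*)\,h(x_2-4j),\qquad\alpha_j(t):=\frac{d(t)}{(d(t)^2+w_j^2)^{1/2}},\quad w_j:=d(4j+2).
$$
The function $\alpha_j$ takes values in $[0,1]$, is concave on $[0,N]$, vanishes elsewhere, and has Lipschitz constant $1/w_j$. Hence $\|\alpha_j\|_1\leq N$, $\|\alpha_j'\|_1\leq2$, and $\alpha_j'$ has total variation at most $4/w_j$. In particular, replacing $\alpha_j(x_1^*)$ by $\alpha_j(x_1)$ changes the $j$th summand by $O(1)$ in $L^1(\R^2)$, which is acceptable.

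Let $F_j(x)=\alpha_j(x_1)h(x_2)$. Integrating by parts once and then twice,
$$
\rho^*F_j(y,v)=-\frac1v\int h_1(y+tv)\,\alpha_j'(t)\,\dd t=\frac1{v^2}\int h_2(y+tv)\,\dd\alpha_j'(t),
$$
and so
$$
\|\rho^*F_j(\cdot,v)\|_1\lesssim\min\Bigl(N,\frac1{|v|},\frac1{w_jv^2}\Bigr).
$$
By \eqref{slopes} we have $\|XF_j\|_1\lesssim1+\log(N/w_j)$. Since $\|XF\|_1$ is invariant under translations of $F$, it remains to observe that
$$
\sum_{j=0}^{N/4-1}\Bigl(1+\log\frac N{w_j}\Bigr)\lesssim N.\qedhere
$$
\end{proof}

\subsection{Two colours}
We finish by describing what is left of the problem for chords.

\begin{remark}[The remaining case]\label{open}
Suppose that $f_N$ is a two-colouring of $B_N=[0,N)^2$ with $\mathcal{C}(f_N,B_N)=o(\log N)$. Theorem \ref{harmonic} applies to each of the four sides, and shows that on all but $o(\log N)$ dyadic scales $R$, only a proportion $o(1)$ of the cells at distance about $R$ from that side differ from their neighbours in the direction along it. In this sense $f_N$ would have to be arranged like the example above. That example changes from one family of stripes to the other by moving continuously around the circle of colours, which is not possible with two colours. We expect any two-coloured transition to cost a logarithm, but we have not been able to prove this.
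\end{remark}

\end{document}
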